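\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\title{Local saturation on $\mathcal P_\kappa(\lambda)$ and square everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\fn}{Fn}
\newcommand{\ns}{\mathrm{NS}}
\newcommand{\ms}{\mathrm{MS}}
\newcommand{\p}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bb}{\mathbb}

\begin{document}

\begin{abstract}
From a huge cardinal we obtain a model of GCH in which $\square_\mu$ holds for all infinite $\mu$ and, for every successor cardinal $\kappa$ and every $n<\omega$, the nonstationary ideal on $\p_\kappa(\kappa^{+n})$ is $\kappa^{+n+1}$-saturated below some stationary set. The case $n=0$ is a theorem of Eskew. In a second model, the nonstationary ideal on $\p_\kappa(\lambda)$ is $\lambda^+$-saturated below a stationary set whenever $\kappa$ is the successor of a regular cardinal and $\lambda\geq\kappa$ is regular.
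\end{abstract}

\maketitle

\section{Introduction}

For a regular uncountable $\kappa$ and a cardinal $\lambda\geq\kappa$, let $\ns_{\kappa,\lambda}$ be the nonstationary ideal on $\p_\kappa(\lambda)=\{x\subseteq\lambda:|x|<\kappa\}$. Extending work of Gitik and Shelah \cite{GS}, Foreman and Magidor \cite{FM} showed that this ideal can be $\lambda^+$-saturated only if $\kappa=\lambda=\omega_1$. Their theorem does not cover all restrictions of the ideal. Call $\ns_{\kappa,\lambda}$ \emph{locally saturated} if $\ns_{\kappa,\lambda}\rest X$ is $\lambda^+$-saturated for some stationary $X$. As $\kappa$ is a club subset of $\p_\kappa(\kappa)$, the case $\lambda=\kappa$ is the local saturation of the nonstationary ideal on $\kappa$.

That case is known to be consistent at successor cardinals. Woodin obtained it at the successor of a given regular cardinal (see Foreman and Komj\'ath \cite{FK}). Eskew \cite{E}, improving on Foreman \cite{F}, obtained it at all successor cardinals at once, with square holding everywhere. For $\lambda>\kappa$, the positive results that we know of, such as those of Gitik \cite{G85} and Usuba \cite{U}, have $\kappa$ inaccessible. We prove the following.

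\begin{main}\label{one}
If a huge cardinal is consistent, then so is the conjunction of GCH, $\square_\mu$ for all infinite cardinals $\mu$, and the statement that $\ns_{\kappa,\kappa^{+n}}$ is locally saturated for every successor cardinal $\kappa$ and every $n<\omega$.
\end{main}

Taking $n=0$ gives the main theorem of \cite{E}, from the same hypothesis. We are not aware of an earlier model for any instance with $n>0$, even $\p_{\omega_1}(\omega_2)$. If we leave out the case where $\kappa$ is the successor of a singular cardinal, the bound on $\lambda$ can be removed.

\begin{main}\label{two}
If a huge cardinal is consistent, then so is GCH together with the statement that $\ns_{\kappa,\lambda}$ is locally saturated whenever $\kappa$ is the successor of a regular cardinal and $\lambda\geq\kappa$ is regular.
\end{main}

The range of $\lambda$ in Theorem \ref{two} is the largest possible: under GCH, $\ns_{\kappa,\lambda}$ is never locally saturated for singular $\lambda$ \cite{MS,MU}. We do not obtain a single model for all successor $\kappa$ and all regular $\lambda\geq\kappa$. The obstacle is described at the end of the paper. Dense ideals on $\p_\kappa(\lambda)$ for successor $\kappa$ are constructed in \cite{E16,EH,MoS}, but the ideals there are not restrictions of the nonstationary ideal.

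Our proof follows the plan of \cite{E}: collapse almost-huge cardinals, add squares, shoot clubs, and use Radin forcing to reach the successors of singulars. Two new problems arise. First, shooting clubs in $\p_\kappa(\lambda)$ requires supports of size ${<}\lambda$, so master conditions have coordinates outside the range of the embedding. We let the generic choose the stationary set, and then a density argument disposes of these coordinates. Second, the club shooting at $\lambda$ must be defined in the extension by all the forcing between $\kappa$ and $\lambda$, whereas Radin forcing interleaves posets as a product. Our models are therefore inner models of the extensions that we force.

Section \ref{prelim} collects background. Section \ref{module} shows how to turn generic embeddings into local saturation on $\p_\kappa(\lambda)$. In Section \ref{prep} we build a model with squares and the required generic embeddings. Section \ref{radin} develops a Radin forcing whose interleaved posets are less closed than usual. Both theorems are proved in Section \ref{final}.

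\section{Preliminaries}\label{prelim}

\subsection{Forcing facts}
The terms $\nu$-closed and $\nu$-distributive refer to sequences of length ${<}\nu$. A poset is \emph{$\beta$-linked} if it is a union of $\beta$ sets of pairwise compatible conditions. We say that $\bb Q$ \emph{absorbs} $\bb P$ if $\bb P$ embeds regularly into the Boolean completion of $\bb Q$. Equivalently, there is a $\bb Q$-name for a $\bb P$-generic filter that contains any given condition with nonzero Boolean value. For a $\bb P$-generic $G$, the quotient $\bb Q/G$ is then $\theta$-c.c.\ whenever $\bb Q$ is.

Let $\fn(I,\beta,\nu)$ be the poset of partial functions from $I$ to $\beta$ of size ${<}\nu$. We take $\col(\nu,\beta)=\fn(\nu,\beta,\nu)$ and $\add(\nu,\theta)=\fn(\theta\times\nu,\nu,\nu)$. If $\beta^{<\nu}=\beta$, then $\col(\nu,\beta)$ absorbs every $\nu$-closed poset of size ${\leq}\beta$.

By \emph{Easton's lemma} we mean the following two facts. A $\theta$-closed forcing preserves the $\theta$-c.c.\ of ground model posets. If $\bb Q$ is $\theta$-distributive and $\bb P$ is $\theta$-c.c.\ in $V^{\bb Q}$, then $\bb Q$ is $\theta$-distributive in $V^{\bb P}$.

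\begin{definition}
Let $\nu<\beta$, with $\nu$ regular and $\beta$ inaccessible in $V$. A model $W\supseteq V$ is \emph{$(\nu,\beta)$-tame} over $V$ if every set of ordinals of size ${<}\nu$ in $W$ is covered by a set of size ${<}\nu$ in $V$, and all ${<}\nu$-sequences of ordinals of $W$ lie in one extension $V[g]\subseteq W$ by a poset of size ${<}\beta$.
\end{definition}

The next lemma is the usual term forcing argument.

\begin{lemma}\label{term}
If $W$ is $(\nu,\beta)$-tame over $V$ and $I\in V$ is a set of ordinals, then in $W$, $\fn(I,\beta,\nu)^V$ absorbs $\fn(I,\beta,\nu)^W$.
\end{lemma}
\begin{proof}
In $V$, list the nice names for ordinals below $\beta$, with respect to the small poset, as $\la\tau_\zeta:\zeta<\beta\ra$. Put $p^g(i)=\tau_{p(i)}^g$. Suppose $q\leq p^g$. By covering, we may assume $\dom q\in V$. Fix a name $\dot q$ for $q$, and extend $p$ to $p'\in V$ by letting $p'(i)$ be the index of a name for $\dot q(i)$ at each new point $i$. Then $(p')^g=q$. So $p\mapsto p^g$ is a projection.
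\end{proof}

\begin{lemma}\label{cover}
Suppose $\gamma$ is a singular cardinal of $V\subseteq W$, and for each $\eta<\gamma$, the $\eta$-sequences of ordinals of $W$ lie in an intermediate extension of $V$ by a poset of size ${<}\gamma$. Then every set of ordinals of size ${\leq}\gamma$ in $W$ is covered by a set of size $\gamma$ in $V$.
\end{lemma}
\begin{proof}
Split the set into $\cf^V(\gamma)$ pieces of size ${<}\gamma$, and cover each piece by a set in $V$ of size ${<}\gamma$. The sequence of covers lies in a small extension. So the covers all belong to a family in $V$ of fewer than $\gamma$ sets of size ${<}\gamma$. Take its union.
\end{proof}

We use Shioya's collapse \cite{Sh}, in the form given in \cite[Section 4]{E}. For regular $\mu<\kappa$, a condition in $\bb E(\mu,\kappa)$ is a partial function $p$ on triples $(\nu,\xi,i)$, where $\mu\leq\nu\leq\xi<\kappa$, $\nu$ and $\xi$ are regular, and $i<\nu$, such that $p(\nu,\xi,i)<\xi$. For each $\nu$, fewer than $\nu$ triples in $\dom p$ begin with $\nu$, and the $\nu$ that occur form an Easton set. This poset is $\mu$-directed closed. If $\kappa$ is Mahlo, it is a $\kappa$-c.c.\ subset of $V_\kappa$ that forces $\kappa=\mu^+$.

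\begin{lemma}[{\cite[Lemma 4.1]{E}} and its proof]\label{shioya}
Suppose $\beta<\theta$ are regular, GCH holds from $\beta$ on, and $G$ is generic for a $\beta$-c.c.\ poset of size ${\leq}\beta$. In $V[G]$ there is a projection $p\mapsto p^G$ from $\bb E(\beta,\theta)^V$ to $\bb E(\beta,\theta)^{V[G]}$ that acts entry by entry: $p^G$ has the same domain as $p$, and its value at a triple depends only on the triple and the value of $p$ there.
\end{lemma}

\subsection{Large cardinals and generic embeddings}
Suppose $\kappa$ is almost-huge with target $\theta$. Then there is $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)=\theta$, $M^{<\theta}\subseteq M$, $\sup j[\theta]=j(\theta)<\theta^+$, and every element of $M$ has the form $j(f)(a)$ with $|\dom f|<\theta$. It is generated by a tower of measures whose defining property is first-order over $V_\theta$. See \cite[Lemma 2.7]{E}. Note that the representation of elements persists when $j$ is lifted through a forcing.

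\begin{definition}
For $\kappa\leq\lambda$, a \emph{$(\kappa,\lambda)$-forcing} is a $\lambda^+$-c.c.\ poset that adds an elementary embedding $j:V\to N$ with critical point $\kappa$, such that $j(\kappa)>\lambda$ and $N$ is transitive and closed under $\lambda$-sequences in the extension.
\end{definition}

Only the restriction of $j$ to a large $H(\chi)$ will matter, so there is no issue of definability.

\begin{lemma}\label{lift}
Work in a model $V^*$ in which $\theta$ is regular. Let $j:M\to N$ be an elementary embedding of inner models with critical point $\kappa$, such that $j(\kappa)=\theta$, $\sup j[\theta]=j(\theta)<\theta^+$, and $N^{<\theta}\subseteq N$. Let $g\in V^*$ be $\bb Q$-generic over $M$. In each of the following cases, $j$ extends in $V^*$ to $j:M[g]\to N[\hat g]$, and $N[\hat g]$ is again closed under ${<}\theta$-sequences.
\begin{enumerate}
\item In $M$, $\bb Q$ is $\kappa$-directed closed and $2^{|\bb Q|}\leq\theta$.
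\item In $M$, $\theta$ is Mahlo and $\bb Q=\bb E(\beta,\theta)$ for a regular $\beta\geq\kappa$.
\item In $M$, $\bb Q$ is $\theta$-distributive, and all elements of $N$ have the form $j(f)(a)$ with $f\in M$ and $|\dom f|<\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Closure holds because $N$ already contains all ${<}\theta$-sequences of ordinals. In case (1), $j[g]\in N$ has a lower bound, $j(\bb Q)$ is $\theta$-closed in $V^*$, and $N$ contains at most $\theta$ of its dense subsets. So we can build $\hat g$ below the lower bound. In case (3), $j[g]$ generates a generic filter.

Case (2) is an argument of Magidor. For inaccessible $\xi\in(\beta,\theta)$, let $m_\xi=\bigcup j[g\cap\bb E(\beta,\xi)]$. This is a condition in $j(\bb E(\beta,\xi))$, and it is the restriction of each later $m_\eta$. There are $\theta$ maximal antichains of $j(\bb Q)$ in $N$, each contained in some $j(\bb E(\beta,\xi))$. Build a descending $\theta$-sequence of conditions that agree with every $m_\xi$, taking unions at limits. Given $q$ and the next antichain, pick a new $\xi$ so large that both lie in $j(\bb E(\beta,\xi))$, and extend $q\cup m_\xi$ below a member of the antichain within $j(\bb E(\beta,\xi))$. The sequence generates a generic filter containing $j[g]$.
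\end{proof}

\subsection{Squares}
Let $\bb S_\delta$ be the poset of initial segments $\la C_\eta:\eta\leq\zeta\ra$, $\zeta<\delta^+$, of a $\square_\delta$-sequence. For regular uncountable $\nu\leq\delta$, let $\bb T^\nu_\delta$ be the poset in $V^{\bb S_\delta}$ that adds by closed initial segments a \emph{thread} of order type $\nu$. This is a club $t\subseteq\delta^+$ with $t\cap\eta=C_\eta$ at each of its limit points $\eta<\delta^+$.

\begin{lemma}[{\cite[Lemmas 5.5--5.7]{E}}]\label{square}
\leavevmode
\begin{enumerate}
\item $\bb S_\delta$ is $(\delta+1)$-strategically closed. If $\square_\delta$ holds, it is $\delta^+$-strategically closed \cite{IY}.
\item $\bb S_\delta*\dot{\bb T}^\nu_\delta$ has a dense $\nu$-closed subset of size $2^\delta$.
\item If $\delta^{<\delta}=\delta$, then $(\delta+1)$-strategically closed posets preserve stationary sets of points of cofinality $\delta$ in $\delta^+$.
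\item If there is a coherent sequence of clubs of length $\mu^+$ with order types bounded below $\mu^+$, then $\square_\mu$ holds.
\end{enumerate}
\end{lemma}

In (2) one can take the conditions in which the square sequence and the thread have the same top point. Compatible conditions of this kind are comparable, so the dense set is $\nu$-directed closed.

\section{A two-cardinal saturation module}\label{module}

\begin{theorem}\label{localize}
Suppose $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$. Let $K$ be a nonempty set of regular uncountable cardinals ${\leq}\lambda$. Suppose that for each $\kappa\in K$ there is a $(\kappa,\lambda)$-forcing $\bb R_\kappa$ that absorbs $\add(\lambda,\lambda^+)$. Then there is a $\lambda$-closed, $\lambda^+$-c.c.\ poset $\bb L$, absorbed by $\add(\lambda,\lambda^+)$, which forces that $\ns_{\kappa,\lambda}$ is locally saturated for all $\kappa\in K$.
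\end{theorem}

Shooting clubs through the measure-one sets of a growing ideal goes back to \cite{JMMP}. The idea of absorbing such an iteration into Cohen forcing comes from \cite{FK} and \cite[Section 3]{E}. Our use of a Cohen-generic coloring was suggested by an argument of Usuba \cite[Lemma 5.1]{E}.

\subsection{The iteration}
An \emph{array} is a tuple $p=(\delta,e,s,f)$ such that:
\begin{itemize}
\item $\delta<\lambda$. We call $\delta$ the \emph{height}.
\item $e$ is a function on $\delta+1$, the \emph{coloring}. Each $e(\eta)$ is either $0$ or a pair $(\kappa,x)$, where $\kappa\in K$, $\eta$ is a nonzero limit ordinal, and $x$ is a cofinal subset of $\eta$ of size ${<}\kappa$.
\item $s\in[\lambda^+]^{<\lambda}$ and $f:s\times\delta\to\lambda$. We call $f(\xi,\cdot)$ the \emph{column} at $\xi$.
\end{itemize}
Arrays are ordered by extension in all components. Two arrays \emph{agree} if their colorings and columns agree wherever both are defined. Let $p\rest\xi$ be the result of deleting the columns with index ${\geq}\xi$.

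Given $\kappa_\xi\in K$ and $\bb L_\xi$-names $\dot Y_\xi$ for subsets of $\p_{\kappa_\xi}(\lambda)$ for $\xi<\beta$, let $\bb L_\beta$ be the set of arrays $p$ with $s\subseteq\beta$ such that for each $\xi\in s$, the array $p\rest\xi$ is in $\bb L_\xi$ and forces the following \emph{requirement} at every $\eta\leq\delta$:
\begin{center}
if $e(\eta)=(\kappa_\xi,x)$ and $x$ is closed under $f(\xi,\cdot)$, then $x\in\dot Y_\xi$.
\end{center}
To \emph{pad} a column from height $\delta$ to height $\delta'$ is to give it values ${\geq}\delta'$ on $[\delta,\delta')$. After padding, no cofinal subset of a limit $\eta\in(\delta,\delta']$ is closed under the column. So the new requirements are vacuous, however the coloring is extended. New columns can be added by padding from height $0$.

It follows that two conditions that agree are compatible. Indeed, add to the taller one the missing columns of the other, padded, and check the requirements by induction on the columns. Hence $\bb L_\xi$ is a regular suborder of $\bb L_\beta$ for $\xi<\beta$, and $\bb L_\beta$ is $\lambda^+$-c.c.\ by a $\Delta$-system argument. A descending sequence of length ${<}\lambda$ has its union as a lower bound, if we give color $0$ to the top point when it is new. So $\bb L_\beta$ is $\lambda$-closed. For $\beta<\lambda^+$ it has size $\lambda$.

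A generic filter gives a coloring $e$ of $\lambda$ and functions $F_\xi:\lambda\to\lambda$. Put
\[X_\kappa=\{x\in\p_\kappa(\lambda):e(\sup x)=(\kappa,x)\}.\]
Every $x\in X_{\kappa_\xi}$ that is closed under $F_\xi$ belongs to $Y_\xi$.

Let $\bb A_\beta$ consist of all arrays with $s\subseteq\beta$, each equipped with a closed set $d\subseteq\delta+1$ that contains $0$ and $\delta$ and on which $e$ vanishes. The sets $d$ are ordered by end-extension. This poset is $\lambda$-closed and does not depend on the $\dot Y_\xi$. The triples $(\delta,e,d)$ form an atomless $\lambda$-closed poset of size $\lambda$, so $\bb A_{\lambda^+}$ is equivalent to $\add(\lambda,\lambda^+)$.

\begin{lemma}\label{absorb}
$\bb A_\beta$ absorbs $\bb L_\beta$, by a name $\dot G_\beta$ such that $\dot G_\beta\cap\bb L_\xi=\dot G_\xi$ for $\xi<\beta$.
\end{lemma}
\begin{proof}
An $\bb A_\beta$-generic gives a coloring $e$, a club $D$, and columns $c_\xi$. We correct $c_\xi$ to a function $F_\xi$ by recursion on $\xi$. Let $G_\xi$ be the set of conditions in $\bb L_\xi$ contained in $e$ and $\la F_\zeta:\zeta<\xi\ra$. Inductively it is generic, so $Y_\xi$ is defined. Go through the consecutive points $\eta_0<\eta_1$ of $D$. On $[\eta_0,\eta_1)$, let $F_\xi$ copy $c_\xi$ unless this violates the requirement at some $\eta\in(\eta_0,\eta_1]$, in which case let $F_\xi$ be constantly $\eta_1$. Since $e$ vanishes on $D$, $F_\xi$ violates no requirement.

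We show that $G_\beta$ is generic. Call $a\in\bb A_\beta$ and $p\in\bb L_\beta$ \emph{matched} if they have the same $\delta,e,s$ and $a\Vdash p\in\dot G_\beta$.

Suppose $a,p$ are matched, and $p'\leq p$ has height $\delta'>\delta$ with $\delta'$ colored $0$. Extend $a$ to $a'$ by copying the coloring and the new entries of $p'$ and adding $\delta'$ to $d$. By induction on the columns $\xi$ of $p'$, $a'$ forces $p'\rest\xi\in\dot G_\xi$, and hence forces that the copied entries of column $\xi$ are not corrected. So $a',p'$ are matched. Starting from the trivial conditions, this shows that every member of $\bb L_\beta$ can be forced into $G_\beta$.

It remains to see that densely many $a$ are matched with some $p$. Given $a_0$, choose $a_{n+1}\leq a_n$ of greater height as follows. For each $\xi\in s_n$, $a_{n+1}$ decides $F_\xi\rest\delta_n$, and it forces into $\dot G_\xi$ some particular $p_{n,\xi}$ that decides ``$x\in\dot Y_\xi$'' for all $x$ occurring in $e_n$. Moreover the height and support of $a_{n+1}$ cover those of each $p_{n,\xi}$. This is possible by closure and the induction hypothesis. The limit $a$ of the $a_n$ decides $F_\xi\rest\delta$ for $\xi\in s$. Let $p$ be the array of these values. By induction on $\xi\in s$, $p\rest\xi$ is a condition below all the $p_{n,\xi}$. It therefore decides membership in $\dot Y_\xi$ as $a$ does, and so it forces the requirements on column $\xi$. Thus $p\in\bb L_\beta$ is matched with $a$.

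So $G_\beta$ meets every dense open set. As it is upward closed and its members are pairwise compatible, it is a generic filter.
\end{proof}

\subsection{Proof of Theorem \ref{localize}}
Let $\la(\kappa_\xi,\tau_\xi):\xi<\lambda^+\ra$ list $K\times H(\lambda^+)$, with each pair occurring cofinally often. For each $\kappa\in K$, fix an $\bb R_\kappa$-name for an embedding $j:V\to N$ and a regular embedding of $\bb A_{\lambda^+}$ into the completion of $\bb R_\kappa$. Once $\bb L_\beta$ is defined, Lemma \ref{absorb} gives an $\bb L_\beta$-generic $G_\beta$ in $V^{\bb R_\kappa}$.

Work for the moment in $V^{\bb R_\kappa}$, with $\beta<\lambda^+$. Let $\delta^*=\sup j[\lambda]$, which is below $j(\lambda)$. Let $m_\beta$ be the union of the arrays $j(p)$ for $p\in G_\beta$, with $\delta^*$ given the color $(j(\kappa),j[\lambda])$. By the closure of $N$, $m_\beta$ is an array of height $\delta^*$ in the sense of $N$, though it need not be a condition. For $\xi<\beta$ we have $m_\beta\rest j(\xi)=m_\xi$.

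\begin{claim}
If $\zeta\notin\ran j$, then $j[\lambda]$ is not closed under the column of $m_\beta$ at $\zeta$.
\end{claim}
\begin{proof}
Take $p\in G_\beta$ with $\zeta\in j(s_p)$. Since we may pad with distinct values, by density there are $p'\leq p$ in $G_\beta$ and $\alpha<\delta_{p'}$ such that $\xi\mapsto f_{p'}(\xi,\alpha)$ is injective on $s_p$. Suppose $j(f_{p'})(\zeta,j(\alpha))=j(\gamma)$. By elementarity $f_{p'}(\xi,\alpha)=\gamma$ for some $\xi\in s_p$, and by injectivity $\zeta=j(\xi)$, a contradiction.
\end{proof}

We now define by recursion the names $\dot Y_\beta$ and, for each $\kappa\in K$, $\bb R_\kappa$-names for a descending sequence of conditions $q_\beta\in j(\bb L_\beta)$ extending the arrays $m_\beta$. We maintain that if $\kappa_\beta=\kappa$, then $q_\beta\Vdash j[\lambda]\in j(\dot Y_\beta)$.

At stage $\beta>0$, let $q\in j(\bb L_\beta)$ be the canonical lower bound of $\la q_\xi:\xi<\beta\ra$. It exists because this sequence is in $N$ and has length ${<}j(\lambda)$. For $\beta=0$, let $q=m_0$. In either case $q$ agrees with $m_\beta$. Let $q'$ be obtained by adding to $q$ the missing columns of $m_\beta$, padded.

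We check by induction on $\zeta$ that the requirements on each added column $\zeta$ are forced by $q'\rest\zeta$. Those below $\delta^*$ are forced by $j(p)\rest\zeta$ for suitable $p\in G_\beta$, and $q'\rest\zeta$ extends these conditions. Those above $\delta^*$ are vacuous. The one at $\delta^*$ is vacuous if $\zeta\notin\ran j$, by the Claim. If $\zeta=j(\xi)$, it is vacuous unless $\kappa_\xi=\kappa$, and then it is forced by $q_\xi$. So $q'\in j(\bb L_\beta)$.

If $\kappa_\beta=\kappa$ and $\tau_\beta$ is an $\bb L_\beta$-name for a subset of $\p_\kappa(\lambda)$, let $q_\beta\leq q'$ decide ``$j[\lambda]\in j(\tau_\beta)$''. Otherwise let $q_\beta=q'$. Back in $V$, put $\dot Y_\beta=\tau_\beta$ if $\tau_\beta$ is such a name and the trivial condition of $\bb R_{\kappa_\beta}$ forces that the decision is positive. If not, let $\dot Y_\beta$ name all of $\p_{\kappa_\beta}(\lambda)$. This completes the recursion. Let $\bb L=\bb L_{\lambda^+}$.

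Let $G\subseteq\bb L$ be generic, fix $\kappa\in K$, and force with $\bb R_\kappa/G$. Call a nice $\bb L$-name $\tau$ for a subset of $\p_\kappa(\lambda)$ \emph{accepted} if some $q_\beta$ forces $j[\lambda]\in j(\tau)$. Let $\mathcal U=\{\tau^G:\tau\text{ is accepted}\}$.

Given finitely many such names, there is $\beta$ such that all are $\bb L_\beta$-names and $q_\beta$ decides the corresponding statements. Forcing with $j(\bb L_\beta)$ below $q_\beta$ extends $j$ to $V[G_\beta]$, and then each of these names $\tau$ is accepted iff $j[\lambda]\in j(\tau^G)$. It follows that acceptance depends only on $\tau^G$, and that $\mathcal U$ is an ultrafilter on the subsets of $\p_\kappa(\lambda)$ in $V[G]$. It contains $X_\kappa$, by the color of $\delta^*$. It contains each club $C$, since $j[C]\in N$ is a directed subset of $j(C)$ of size ${<}j(\kappa)$ with union $j[\lambda]$. In particular $X_\kappa$ is stationary.

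Suppose $Y\in V[G]$ is forced by $\bb R_\kappa/G$ to be in $\mathcal U$. Some $p\in G$ forces this about a name for $Y$. Changing the name to denote $\p_\kappa(\lambda)$ when $p\notin\dot G$, we get a nice name $\tau$ for $Y$ which $\bb R_\kappa$ forces to be accepted. Then $\dot Y_\xi=\tau$ at some stage $\xi$ with $\kappa_\xi=\kappa$. So $X_\kappa\setminus Y$ is disjoint from the club of sets closed under $F_\xi$.

Hence $Y\mapsto\|Y\in\mathcal U\|$ embeds $\p(X_\kappa)/\ns_{\kappa,\lambda}$ into the completion of $\bb R_\kappa/G$, which is $\lambda^+$-c.c. \qed

\section{The preparatory model}\label{prep}

For $\gamma<\beta$ with $\beta$ inaccessible, let
\[\bb P(\gamma,\beta)=\fn(\beta^+,\beta,\gamma^+).\]
This poset is $\gamma^+$-directed closed and isomorphic to $\col(\gamma^+,\beta)\times\bb P(\gamma,\beta)$. It has size $\beta^+$, and it is $\beta$-linked by the Engelking--Kar\l owicz theorem \cite{EK}.

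\begin{theorem}\label{prepthm}
Relative to a huge cardinal, there is a model $V$ with a cardinal $\Omega$ and a set $\Gamma\subseteq\Omega+1$, having $\Omega$ as an element and as a limit point, such that:
\begin{enumerate}
\item Each $\alpha\in\Gamma$ is inaccessible and satisfies $2^\alpha=\alpha^+$ and $\square_\alpha$.
\item Suppose $\alpha\leq\gamma<\beta<\Omega$, where $\alpha,\beta\in\Gamma$ and $\gamma$ is in $\Gamma$ or is a singular limit point of $\Gamma$. Let $\kappa=\alpha^+$ and $\theta=\beta^+$. Then some $(\kappa,\beta)$-forcing absorbs $\col(\kappa,\beta)\times\bb P(\gamma,\beta)$, and its embedding satisfies $j(\kappa)=\theta$ and $\sup j[\theta]=j(\theta)<\theta^+$.
\item There is an inner model $V^-$ containing $H(\Omega^+)$ and, in a generic extension of $V$ with the same $H(\Omega^{++})$, an elementary $i:V^-\to M^*$ with critical point $\Omega$, such that $\Omega\in i(\Gamma\cap\Omega)$ and $H(\Omega^{++})^{M^*}=H(\Omega^{++})^V$.
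\end{enumerate}
\end{theorem}

\subsection{The forcing}
We may start from a model $V_0$ of GCH \cite{Fr} with a huge embedding $j_0:V_0\to M_0$ having critical point $\Omega$. By the usual reflection argument, there is $\Delta_0\subseteq\Omega$ with $\Omega\in j_0(\Delta_0)$ such that for any $\kappa<\theta$ in $\Delta_0$, $\kappa$ is almost-huge with target $\theta$. Towers are absolute between $M_0$ and $V_0$, so $\Delta=j_0(\Delta_0)$ has the same property. Let $\Gamma$ be the set of $\alpha\leq\Omega$ in $\Delta$ that are limit points of $\Delta$. For $\alpha\in\Gamma$, let $\alpha^*$ be the next element of $\Delta$.

Let $G$ be generic for the Easton-support iteration that forces with $\bb E(\alpha,\alpha^*)$ at each $\alpha\in\Gamma$, and let $G_\gamma$ be its part below $\gamma$. Let $s$ be generic over $V_0[G]$ for the Easton-support product of the $\bb S_\alpha$, $\alpha\in\Gamma$. Subscripts on $s$ and $\bb S$ such as ${<}\gamma$ or $(\alpha,\beta)$ denote parts of this product. Put $V=V_0[G][s]$.

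By closure and Easton's lemma, for $\gamma$ in the closure of $\Gamma$,
\begin{equation}\label{seq}
\text{every $\gamma$-sequence of ordinals of $V$ lies in }V_0[G_{\gamma+1}][s_{<\gamma}].
\end{equation}
For $\alpha\in\Gamma$, both the iteration below $\alpha$ and $\bb S_{<\alpha}$ are $\alpha$-c.c.\ and of size ${\leq}\alpha$, as $\alpha$ is Mahlo. So in $V$, $\alpha$ is inaccessible and $2^\alpha=\alpha^+=\alpha^*$. This gives clause (1). By \eqref{seq}, a limit point of $\Gamma$ is singular in $V$ iff it is singular in $V_0$, and then Lemma \ref{cover} applies to it.

For clause (3), let $V^-=V_0[G][s_{<\Omega}]$. The iteration $j_0(\cdot)$ begins with the given one. Force with the rest of it, below the master condition given by the image of the generic at stage $\Omega$. Next, $j_0(\bb S_{<\Omega})$ is $\bb S_{<\Omega}\times\bb S_\Omega$ times a tail. Use $s$ for the first two factors and force with the tail. This extends $j_0$ to $i:V^-\to M^*$. The additional forcing is distributive up to the next limit point of $\Delta$ in $\Delta$, so it does not change $H(\Omega^{++})$. Finally, $M^*$ contains $H(\Omega^{++})^V$ because it contains $M_0[G][s]$.

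\subsection{The generic embeddings}
Fix $\alpha,\gamma,\beta$ as in clause (2), so that $\kappa=\alpha^*$ and $\theta=\beta^*$. Let $U=V_0[G_\alpha]$. An almost-huge embedding with critical point $\kappa$ and target $\theta$ lifts through the small forcing to $j:U\to M$, and $j(\bb E(\alpha,\kappa))=\bb E(\alpha,\theta)$. Write $G_{\beta+1}=G_\alpha*g*g'*h$, where $g$ and $h$ are the generics at stages $\alpha$ and $\beta$. Let $k$ consist of the part of $G$ above $\beta$ together with $s_{\geq\beta}$, and put
\[V'=V_0[G_{\beta+1}][s_{[\alpha,\beta)}],\qquad V''=V'[k].\]
Then $V=V''[s_{<\alpha}]$, and the forcing for $k$ is $\theta$-distributive over $V'$.

\smallskip\noindent\emph{The quotient.}
In $U$, split the pairs $(\nu,\xi)$ into three classes to write $\bb E(\alpha,\theta)=\bb E_0\times\bb E_1\times\bb E_2$, where
\[\bb E_0=\bb E(\alpha,\kappa)\times\col(\alpha,\kappa)\times\col(\kappa,\beta),\qquad\bb E_1=\bb E(\beta,\theta).\]
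In $U[g]$, the second factor of $\bb E_0$ absorbs $\bb S_\alpha*\dot{\bb T}^\alpha_\alpha$. By Lemma \ref{term}, the third absorbs every $\kappa$-closed poset of size $\beta$. In particular it absorbs the iteration on $(\alpha,\beta)$ followed by the Easton product of the posets $\bb S_\eta*\dot{\bb T}^\kappa_\eta$ for $\eta\in\Gamma\cap(\alpha,\beta)$. In $V'$, let $\bb R_0$ be the resulting quotient of $\bb E_0$ by $g*g'*s_{[\alpha,\beta)}$. Using Lemma \ref{shioya}, let $\bb R_1=\{p\in\bb E_1:p^{g*g'}\in h\}$. Put
\[\bb R=\bb R_0\times\bb R_1\times\bb E_2.\]
If $r\subseteq\bb R$ is generic over $V'$, then $V'[r]=U[\hat g]$ for an $\bb E(\alpha,\theta)$-generic $\hat g\supseteq g$. This model contains threads for $s_\eta$, $\eta\in\Gamma\cap[\alpha,\beta)$, which are generic for the posets just named.

We claim that $\bb R$ is $\theta$-c.c.\ in $V$, and hence in $V''$. Let $S$ be the set of $V_0$-inaccessibles in $(\beta,\theta)$. In $V_0[G]$ it is a stationary set of points of cofinality $\beta$. It remains stationary in $V$, by Lemma \ref{square}(3) and since $|\bb S_{<\beta}|=\beta$. Let $(r_\delta,p_\delta)\in\bb R_0\times(\bb R_1\times\bb E_2)$ for $\delta\in S$. The restriction of $p_\delta$ to triples below $\delta$ lies in $V_\delta^U$, and $|\bb R_0|\leq\beta$. By Fodor's lemma, there are $\delta<\delta'$ with $r_\delta=r_{\delta'}$, with the same restrictions, and with $p_\delta\in V^U_{\delta'}$. Then $p_\delta\cup p_{\delta'}$ is a function. It belongs to $\bb R_1\times\bb E_2$ because the projection acts entry by entry. This proves the claim.

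\smallskip\noindent\emph{The lifting.}
Let $r$ be $\bb R$-generic over $V$, and work in $V^*=V''[r]=U[\hat g][k]$. Here $\theta=\alpha^+$. By the claim and Easton's lemma, $k$ adds no ${<}\theta$-sequences to $U[\hat g]$. So $j$ extends to $U[g]\to M[\hat g]$, and $M[\hat g]$ is closed under ${<}\theta$-sequences in $V^*$.

Apply Lemma \ref{lift}(1) to $g'$, Lemma \ref{lift}(2) to $h$, and Lemma \ref{lift}(1) to $s_{(\alpha,\beta)}$ together with its threads. Then restrict the embedding so as to drop the threads from the domain. The target still contains $M[\hat g]$, so it is still closed.

We lift through $s_\alpha$ as in \cite[Section 5.2]{E}. By closure, $j(\bb S_\alpha)=\bb S_\alpha^{V^*}$. Placing the thread for $s_\alpha$ at position $\kappa$ gives a condition below $j[s_\alpha]$. The sequence added by $s_\beta$ shows that $\square_\alpha$ holds in $V^*$, by Lemma \ref{square}(4). Hence $j(\bb S_\alpha)$ is $\theta$-strategically closed in $V^*$. The target has at most $\theta$ dense subsets of it, so we can build a generic below this condition.

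The embedding is now defined on $V'$. Lift it through $k$ by Lemma \ref{lift}(3), and finally through $s_{<\alpha}$, whose forcing has size ${<}\kappa$. This shows that $\bb R$ is a $(\kappa,\beta)$-forcing in $V$, and $j$ has the stated values.

\smallskip\noindent\emph{Absorption.}
Let $\nu=(\gamma^+)^V$. The poset $\bb E_2$ includes all pairs $(\kappa,\xi)$ and $(\nu,\xi)$ with $\xi\in(\beta,\theta)$ regular. So it projects onto $(\col(\kappa,\beta)\times\fn(\theta,\beta,\nu))^U$. By \eqref{seq}, $V$ is $(\kappa,\beta)$-tame and $(\nu,\beta)$-tame over $U$. The covering comes from the chain condition at points of $\Gamma$, and from Lemma \ref{cover} when $\gamma$ is singular. By Lemma \ref{term}, $\bb R$ absorbs $\col(\kappa,\beta)\times\bb P(\gamma,\beta)$ in $V$. This proves Theorem \ref{prepthm}. \qed

\section{Radin forcing with less closure}\label{radin}

Work in the model of Theorem \ref{prepthm}. We interleave $\bb P(\alpha,\beta)$ between successive points $\alpha<\beta$ of a Radin club. The use of guiding generics follows Cummings \cite{C}, and the arguments adapt the standard ones in \cite{G10}. The version in \cite[Section 6]{E} assumes that the interleaved posets are $(2^\alpha)^{++}$-closed. Ours are only $\alpha^+$-closed, so we give proofs.

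\subsection{Measure sequences}
We define sets $\ms_\kappa\subseteq H(\kappa^{++})$ by recursion on $\kappa\in\Gamma$. For $w\in\ms_\kappa$ we write $\kappa_w=\kappa$, and we let $\ms_{<\kappa}$ be the union of the earlier sets. A \emph{guide} at $\kappa$ is a set $\mathcal G$ of at most $\kappa^+$ functions $y$ on $\ms_{<\kappa}$, with $y(v)\in\bb P(\kappa_v,\kappa)$, such that:
\begin{enumerate}[(G1)]
\item For any dense open sets $E_v\subseteq\bb P(\kappa_v,\kappa)$, some $y\in\mathcal G$ has $y(v)\in E_v$ for all $v$.
\item For any $y_a\in\mathcal G$, $a\in V_\kappa$, there are $y\in\mathcal G$ and a club $Z\subseteq\kappa$ such that $y(v)\leq y_a(v)$ whenever $\kappa_v\in Z$ and $a\in V_{\kappa_v}$.
\end{enumerate}
The set $\ms_\kappa$ contains $\kappa$ itself, which has length $0$. Its other members are the triples $w=(\kappa,\mathcal G_w,\la U^w_\tau:\tau<\ell(w)\ra)$ of length $0<\ell(w)<\kappa^{++}$, where $\mathcal G_w$ is a guide and each $U^w_\tau$ is a $\kappa$-complete ultrafilter on $\ms_{<\kappa}$ in whose ultrapower the identity represents $w\rest\tau$. Here $w\rest0=\kappa$, and for $\tau>0$, $w\rest\tau$ is obtained by truncating the sequence of measures.

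Thus $U_0^w$ is a normal measure concentrating on $\Gamma\cap\kappa$. The filter $F(w)=\bigcap_\tau U^w_\tau$ contains $\{v:\kappa_v\in Z\}$ for each club $Z$, and it is closed under diagonal intersections indexed by $V_\kappa$. The ultrapower by $U^w_\tau$ contains $H(\kappa^+)$, so it correctly computes the notions that we define from $w\rest\tau$ below.

\begin{lemma}\label{repeat}
There is $u\in\ms_\Omega$, of length $\tau+1$ for some $\tau>0$, such that $F(u)=F(u\rest\tau)$.
\end{lemma}
\begin{proof}
There are $\Omega^+$ sequences of maximal antichains $\mathcal A_v\subseteq\bb P(\kappa_v,\Omega)$. Build functions $\la y_\iota:\iota<\Omega^+\ra$ so that each lies below every earlier one for all $v$ with $\kappa_v$ in a club. At successor steps, go below a member of each $\mathcal A_v$ in the next sequence. At a limit $\iota$, fix a cofinal sequence $\la\iota_\xi:\xi<\cf\iota\ra$. For $\kappa_v$ in a club, the conditions $y_{\iota_\xi}(v)$ with $\xi<\min(\kappa_v,\cf\iota)$ are descending, and we let $y_\iota(v)$ be a lower bound. These functions form a guide $\mathcal G$.

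Take $i$ as in Theorem \ref{prepthm}(3). Using the guide $\mathcal G$, define for $\tau<\Omega^{++}$
\[U_\tau=\{A\subseteq\ms_{<\Omega}:u\rest\tau\in i(A)\}.\]
Each $u\rest\tau$ lies in $H(\Omega^{++})$, and hence in both $V$ and $M^*$, and these models agree about $\ms_\Omega$. The range of the factor map $[f]\mapsto i(f)(u\rest\tau)$ contains $u\rest\tau$ and all ordinals ${\leq}\Omega^+$. So it includes the transitive closure of $u\rest\tau$, and the identity represents $u\rest\tau$. The filters $F(u\rest\tau)$ decrease inside a set of size $\Omega^+$, so $F(u\rest(\tau+1))=F(u\rest\tau)$ for some $\tau>0$.
\end{proof}

\subsection{The forcing}
Let $\beta<\kappa=\kappa_w$ be in $\Gamma$. If $\ell(w)=0$, a \emph{block} for $w$ above $\beta$ is a member of $\bb P(\beta,\kappa)$, and $\leq^*$ is the order of that poset. Otherwise a block is a triple $x=(A,h,H)$ such that:
\begin{itemize}
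\item $A\in F(w)$, and $\kappa_v>\beta$ for all $v\in A$.
\item $h(\gamma)\in\bb P(\beta,\gamma)$ for $\gamma\in\Gamma\cap(\beta,\kappa)$.
\item $H(v,\gamma)\in\bb P(\kappa_v,\gamma)$ for $v\in\ms_{<\kappa}$ and $\gamma\in\Gamma\cap(\kappa_v,\kappa)$.
\item The function $\bar H(v)=[H(v,\cdot)]$ belongs to $\mathcal G_w$.
\end{itemize}
Square brackets denote classes modulo $U_0^w$, so that $[h]\in\bb P(\beta,\kappa)$. Put $x'\leq^*x$ if $A'\subseteq A$, $h'(\gamma)\leq h(\gamma)$, and $H'(v,\gamma)\leq H(v,\gamma)$ for $v,\gamma\in A'$. For $v\in A$, define
\[x^{>v}=(\{v'\in A:\kappa_{v'}>\kappa_v\},H(v,\cdot),H).\]
Let $x^{<v}$ be $h(v)$ if $\ell(v)=0$, and $(A\cap V_{\kappa_v},h\rest\kappa_v,H\rest V_{\kappa_v})$ otherwise. Call $v$ \emph{addable} if $x^{<v}$ is a block for $v$. If $j$ is the ultrapower map of $U^w_\tau$ for $\tau>0$, then $j(x)^{<w\rest\tau}=x$. So the addable $v$ form a set in $F(w)$.

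A condition in $\bb M(\alpha,u)$ is a sequence $\la(w_i,x_i):i\leq n\ra$ with $w_n=u$ and $\alpha<\kappa_{w_0}<\dots<\kappa_{w_n}$, where $x_i$ is a block for $w_i$ above the preceding cardinal. We call $\alpha$ and the $w_i$ its \emph{points}.

Put $q\leq p$ if every point of $p$ is a point of $q$ and the following holds for each entry $(w,z)$ of $q$. Let $v$ be the preceding point of $q$, and let $(w',x)$ be the first entry of $p$ with $\kappa_{w'}\geq\kappa_w$. Then each of $v,w$ is a point of $p$ or belongs to the set $A$ of $x$, and $z\leq^*(x^{>v})^{<w}$, where an operation is omitted if its point is already in $p$.

In particular, we may \emph{insert} an addable $v$, replacing $(w,x)$ by the two entries $(v,x^{<v})$, $(w,x^{>v})$. Below a condition with a point $w$, the forcing factors as the product of cones in $\bb M(\alpha,w)$ and $\bb M(\kappa_w,u)$. We identify a block for $u$ above $\alpha$ with a one-entry condition, and we put $x^{>\alpha}=x$.

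\begin{lemma}\label{diag}
Let $\ell(u)>0$, $\kappa=\kappa_u$, and $y\in\mathcal G_u$. Let $y_\alpha\in\bb P(\alpha,\kappa)$, and put $y_v=y(v)$ for $\kappa_v>\alpha$. For $v=\alpha$ and for each $v\in\ms_{<\kappa}$ with $\kappa_v>\alpha$, let $\mathcal Z_v$ be a set of at most $\kappa_v^+$ blocks $z$ for $u$ above $\kappa_v$, each with $y_v\leq[h_z]$. Then there is a block $r$ above $\alpha$ such that for all $v\in A_r\cup\{\alpha\}$, we have $[h_{r^{>v}}]\leq y_v$ and $r^{>v}\leq^*z$ for all $z\in\mathcal Z_v$.
\end{lemma}
\begin{proof}
Index the members of $\mathcal Z_v$ by pairs $(v,\iota)$ with $\iota<\kappa_v^+$. Such an index lies in $V_{\kappa_{v'}}$ whenever $\kappa_{v'}>\kappa_v$. By (G2), there are $y'\in\mathcal G_u$ and a club $Z$ such that for $\kappa_{v'}\in Z$, $y'(v')$ lies below $y(v')$ and below $\bar H_z(v')$ for all $z$ with index in $V_{\kappa_{v'}}$. Choose $h_r,H_r$ with $[h_r]=y_\alpha$ and $\bar H_r=y'$. Each of the required inequalities between functions of $\gamma$ now holds modulo $U^u_0$. Let $A_r$ consist of those $v'$ with $\alpha<\kappa_{v'}\in Z$ that belong to $A_z$ for all $z$ with index in $V_{\kappa_{v'}}$ and that, if of length $0$, satisfy all these inequalities with parameters in $V_{\kappa_{v'}}$. This is a diagonal intersection, so $A_r\in F(u)$.
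\end{proof}

Taking $\mathcal Z_v=\emptyset$ for $v\neq\alpha$, we see that $\leq^*$ is $\alpha^+$-closed on blocks above $\alpha$, and that two blocks with compatible $[h]$ have a common $\leq^*$-extension. Consequently each $\bb M(\alpha,w)$ is $\kappa_w$-linked. It has size at most $\kappa_w^+$.

\subsection{The Prikry property}
Let $\bb B$ be an $\alpha^+$-c.c.\ poset of size ${\leq}\alpha^+$, which we may take to be in $H(\alpha^{++})$. Put $\bb B_\alpha=\bb B$, and $\bb B_v=\bb B\times\bb M(\alpha,v)$ for $\kappa_v>\alpha$. Then $\bb B_v$ is $\kappa_v^+$-c.c.\ and of size ${\leq}\kappa_v^+$. For $t\in\bb B_v$ and a block $z$ for $u$ above $\kappa_v$, let $t\cat z$ be the corresponding condition in $\bb B\times\bb M(\alpha,u)$. We write $v_t=v$.

\begin{lemma}\label{prikry}
Let $\ell(u)>0$, let $r_0$ be a block for $u$ above $\alpha$, and let $\dot\zeta$ be a $\bb B\times\bb M(\alpha,u)$-name for an ordinal. There is $r\leq^*r_0$ such that:
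\begin{enumerate}
\item If $v\in A_r\cup\{\alpha\}$, $t\in\bb B_v$, $z\leq^*r^{>v}$, and $t\cat z$ decides $\dot\zeta$, then so does $t\cat r^{>v}$.
\item If $\dot\zeta$ is forced to be $0$ or $1$, then $(b,r)$ decides $\dot\zeta$ for densely many $b\in\bb B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa=\kappa_u$. For $y\in\bb P(\kappa_v,\kappa)$, let $D_v(y)$ be the set of $t\in\bb B_v$ such that $t\cat z$ decides $\dot\zeta$ for some block $z$ with $y\leq[h_z]$. This set is open, and it grows as $y$ decreases. Let $E_v$ be the set of $y$ such that for all $y'\leq y$, each member of $D_v(y')$ is compatible with a member of $D_v(y)$. Then $E_v$ is open. It is dense, since otherwise we could build a descending sequence of $y$'s of length $\kappa_v^+$ and, along it, an antichain in $\bb B_v$ of that size.

Choose $y_\alpha\leq[h_{r_0}]$ in $E_\alpha$, and by (G1) choose $y\in\mathcal G_u$ with $y_v=y(v)\in E_v$ for $\kappa_v>\alpha$. Let $\mathcal Z_v$ contain a witness for each $t\in D_v(y_v)$, and add $r_0$ to $\mathcal Z_\alpha$. Let $r$ be given by Lemma \ref{diag}. Suppose $z\leq^*r^{>v}$ and $t\cat z\Vdash\dot\zeta=\varepsilon$. Every $t'\leq t$ lies in $D_v([h_z])$, so it has an extension $t''\in D_v(y_v)$. Then $t''\cat r^{>v}$ decides $\dot\zeta$, and the value is $\varepsilon$ because $t''\cat z$ extends it. By the factorization, $t\cat r^{>v}\Vdash\dot\zeta=\varepsilon$. This proves (1).

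For (2), suppose $v_t\in A_r\cup\{\alpha\}$ and $\varepsilon<2$. Let $S(t,\varepsilon)$ be the set of $v\in A_r$ above $v_t$ for which there is a block $x_v\leq^*(r^{>v_t})^{<v}$ for $v$ with
\[t\cat(v,x_v)\cat r^{>v}\Vdash\dot\zeta=\varepsilon.\]

\begin{claim}
If $S=S(t,\varepsilon)\in U^u_\tau$ for some $\tau$, then $t\cat r^{>v_t}\Vdash\dot\zeta=\varepsilon$.
\end{claim}

If $\tau>0$, then $v\mapsto x_v$ represents a block $x=(A',h',H')\leq^*r^{>v_t}$ for $u\rest\tau$, and by shrinking $S$ we may assume $x_v=x^{<v}$ for all $v\in S$. If $\tau=0$, assume $S\subseteq\Gamma$, and let $A'=\emptyset$, $h'(\gamma)=x_\gamma$ for $\gamma\in S$, and $H'=H_r$. Consider three kinds of $v$:
\begin{enumerate}[(i)]
\item $v\in A'$, and either $\ell(v)=0$ or $A'\cap V_{\kappa_v}\in F(v)$;
\item $v\in S$;
\item $S\cap V_{\kappa_v}\in U^v_\rho$ for some $\rho<\ell(v)$.
\end{enumerate}
These have measure one for $U^u_\sigma$ when $\sigma<\tau$, $\sigma=\tau$, and $\sigma>\tau$, respectively. By Lemma \ref{diag}, there is $z\leq^*r^{>v_t}$ such that $h_z\leq h'$ and $H_z\leq H'$ on $A_z$, and every member of $A_z$ is of one of the three kinds.

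Let $q\leq t\cat z$, and let $v$ be its first point above $v_t$ that is not of kind (i). If $v\notin S$, then $v$ is of kind (iii), as $u$ is, and we can insert a member of $S$ into the block of $v$. So we may assume that $q$ has a point $v\in S$ such that all points strictly between $v_t$ and $v$ are of kind (i). In the blocks of these points and of $v$, intersect the measure-one sets with $A'$. (If $\tau=0$, there is nothing to do.) The result is a condition below $t\cat(v,x_v)\cat r^{>v}$. Hence $t\cat z\Vdash\dot\zeta=\varepsilon$, and the Claim follows from (1).

By diagonal intersection, shrink $A_r$ to obtain $r'\leq^*r$ such that $A_{r'}$ is disjoint from every $S(t,\varepsilon)$ that is null for all the measures of $u$. Given $b\in\bb B$, let $t\cat z\leq(b,r')$ force $\dot\zeta=\varepsilon$. By (1), $t\cat r^{>v_t}$ forces the same. If $t=t'\cat(v,x)$, then $v\in A_{r'}\cap S(t',\varepsilon)$, so by the Claim $t'\cat r^{>v_{t'}}$ forces the same. Removing the entries one at a time, we reach $b'\leq b$ with $(b',r)\Vdash\dot\zeta=\varepsilon$.
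\end{proof}

Both conclusions pass to $\leq^*$-extensions of $r$, so by closure we can arrange them for $\alpha$ names at once.

\begin{lemma}\label{nosubsets}
For any $u$ and any $\bb B$ as above, $\bb M(\alpha,u)$ adds no subsets of $\alpha$ to $V^{\bb B}$.
\end{lemma}
\begin{proof}
Let $\dot x$ name a subset of $\alpha$. We show by induction on the number of entries that every condition has an extension forcing $\dot x\in V^{\bb B}$. For one entry, use Lemma \ref{prikry}(2) on the statements ``$\xi\in\dot x$'', or Easton's lemma if $\ell(u)=0$. In general, let $v$ be the next-to-last point. The one-entry case, with $\kappa_v$ and $\bb B_v$ in place of $\alpha$ and $\bb B$, lets us strengthen the last block and replace $\dot x$ by a $\bb B_v$-name. Now apply the induction hypothesis to $\bb M(\alpha,v)$.
\end{proof}

\begin{lemma}\label{regular}
If $u$ is as in Lemma \ref{repeat}, then $\Omega$ is inaccessible after forcing with $\bb B\times\bb M(\alpha,u)$.
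\end{lemma}
\begin{proof}
By factorization and Lemma \ref{nosubsets}, $\Omega$ remains a strong limit. Let $\dot f$ name a function from some $\eta<\Omega$ to $\Omega$. Inserting a point and absorbing the lower part into $\bb B$, we may assume that $\eta\leq\alpha$ and that we work below a one-entry condition. Extend its block to $r$ satisfying Lemma \ref{prikry}(1) for every $\dot f(\xi)$. Let $D_\xi$ be the set of $t$ such that $t\cat r^{>v_t}\leq(1,r)$ decides $\dot f(\xi)$. These conditions are predense below $(1,r)$.

The sequences $u$ and $u\rest\tau$ have the same blocks, so the same conditions are predense in $\bb B\times\bb M(\alpha,u\rest\tau)$. By \L o\'s's theorem for $U^u_\tau$, there is an addable $v\in A_r$ such that for every $\xi<\eta$,
\[\{t\cat(v,(r^{>v_t})^{<v}):t\in D_\xi\cap V_{\kappa_v}\}\]
is predense below $(1,\la(v,r^{<v})\ra)$ in $\bb B_v$. After inserting $v$, each $\dot f(\xi)$ is forced to be the value given by some $t\in D_\xi\cap V_{\kappa_v}$. So $\dot f$ is forced to be bounded.
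\end{proof}

A generic for $\bb M(\alpha,u)$ yields the set $C$ of all $\kappa_w<\Omega$ such that $w$ is a point of one of its conditions. By density, $C$ is club in $\Omega$, and its successor points are exactly the points of length $0$ above $\alpha$. Between consecutive $\gamma<\gamma'$ in $C$ we obtain a generic for $\bb P(\gamma,\gamma')$.

\section{The final models}\label{final}

We prove the two theorems together, over the model $V$ of Theorem \ref{prepthm}. Let $\alpha_0=\min\Gamma$. For a club $C$ and $\gamma\in C$, let $\gamma'$ be the next point of $C$.

\smallskip\noindent\emph{Case 1} (Theorem \ref{one}). Let $\bar\Omega=\Omega$ and let $u$ be as in Lemma \ref{repeat}. Let $G$ be generic for $\col(\omega,\alpha_0)\times\bb M(\alpha_0,u)$, and let $C\subseteq\Gamma$ be the Radin club.

\smallskip\noindent\emph{Case 2} (Theorem \ref{two}). Let $\bar\Omega$ be the least regular limit point of $\Gamma$, and let $C$ be the closure of $\Gamma\cap\bar\Omega$ in $\bar\Omega$. Its limit points are singular. Let $G$ be generic for $\col(\omega,\alpha_0)\times\prod_{\gamma\in C}\bb P(\gamma,\gamma')$, with supports bounded in $\bar\Omega$.

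\smallskip
In either case, $G$ gives generics $g_\gamma\subseteq\bb P(\gamma,\gamma')$. At each $\gamma\in C$ it splits into a lower and an upper part, $G_\gamma\times G^\gamma$, generic for a product of posets in $V$. Say that $\alpha\in C\cap\Gamma$ is \emph{close to} $\gamma\in C$ if $\alpha\leq\gamma$ and, in Case 1, $C\cap[\alpha,\gamma]$ is finite. We have:
\begin{enumerate}[(a)]
\item For $\gamma\in C\cap\Gamma$, the poset for $G_\gamma$ is $\gamma$-linked and of size ${\leq}\gamma^+$, and $G^\gamma$ adds no subsets of $\gamma$ to $V[G_\gamma]$.
\item For $\gamma\in C$, $V[G_\gamma]$ is $(\gamma^+,\gamma')$-tame over $V$, and $\gamma^+$ is a cardinal in $V[G]$. Also, $\bar\Omega$ is inaccessible in $V[G]$.
\item If $\alpha$ is close to $\gamma$, then $\la g_\eta:\eta\in C\cap[\alpha,\gamma)\ra$ is generic over $V[G_\alpha]$ for an $\alpha^+$-directed closed poset in $V$ of size ${<}\gamma'$.
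\end{enumerate}
In Case 1 these follow from Section \ref{radin}. In Case 2 they follow from Easton's lemma, together with Lemma \ref{cover} at the limit points of $C$. Successors of points of $C$ are always computed in $V$.

\subsection{The inner model}
By recursion on $\gamma\in C\cup\{\bar\Omega\}$, we define models $W_\gamma=V[a_\gamma]$, with $W_\gamma\subseteq V[G_\gamma]$ for $\gamma\in C$. The set $a_\gamma$ codes the collapse of $\alpha_0$ and a sequence $\la(c_\eta,l_\eta):\eta\in C\cap\gamma\ra$. All choices at step $\gamma$ are made using a well-order that is definable from $a_\gamma$, the generics produced at that step, and a fixed well-order of a large $H(\chi)^V$. Thus the recursion from $\gamma$ on uses only $a_\gamma$ and $G^\gamma$.

Given $W_\gamma$, put $\lambda=\gamma^+$ and $\beta=\gamma'$. By (b) and the intermediate model theorem, $W_\gamma$ is $(\lambda,\beta)$-tame over $V$. Split $g_\gamma$ into generics $g^0\times g^1$ for $(\col(\lambda,\beta)\times\bb P(\gamma,\beta))^V$. By Lemma \ref{term}, $g^0$ yields a generic $c_\gamma$ for $\col(\lambda,\beta)^{W_\gamma}$. Let $W'_\gamma=W_\gamma[c_\gamma]$. In this model $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+=\beta^+$. It is still $(\lambda,\beta)$-tame over $V$, so by Lemma \ref{term},
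\begin{equation}\label{addabs}
\text{in }W'_\gamma,\quad\bb P(\gamma,\beta)^V\text{ absorbs }\add(\lambda,\lambda^+).
\end{equation}

\begin{lemma}\label{supply}
If $\alpha$ is close to $\gamma$ and $\kappa=\alpha^+$, then in $W'_\gamma$ there is a $(\kappa,\lambda)$-forcing that absorbs $\add(\lambda,\lambda^+)$.
\end{lemma}
\begin{proof}
Let $\theta=\beta^+$. By (a), $W_\alpha=V[b]$, where $b$ is generic for an $\alpha$-linked poset $\bb B\in V$ of size ${\leq}\kappa$. We may assume $\bb B\subseteq\kappa$. Let $d$ consist of $\la g_\eta:\eta\in C\cap[\alpha,\gamma)\ra$ and $g^0$. By (c), $d$ is generic over $V[b]$ for a $\kappa$-directed closed poset $\bb D\in V$ of size $\beta$. We have $V[b]\subseteq W'_\gamma\subseteq V[b][d]$. So $W'_\gamma=V[w]$, where $w$ is generic for a complete subalgebra of the completion of $\bb B\times\bb D$ that includes $\bb B$.

In $V$, let $\bb R$ be given by Theorem \ref{prepthm}(2), with embedding $j:V\to N$. It absorbs $\bb D\times\bb P(\gamma,\beta)$. Consider a generic extension by $\bb R$, with induced generics $\tilde d\times\tilde g$. By Lemma \ref{lift}(1), $j$ lifts there to $V[\tilde d]\to N[\hat d]$.

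Now force with $j(\bb B)$ to get $\hat b$. This poset is $\alpha$-linked, so $\bb R*j(\bb B)$ is $\theta$-c.c., and $N[\hat b]$ is closed under $\beta$-sequences in the extension. Every maximal antichain of $\bb B$ in $V[\tilde d\times\tilde g]$ has size ${\leq}\alpha$. So it lies in $V$, is fixed by $j$, and meets $\hat b$. Hence $\tilde b=\hat b\cap\bb B$ is generic over $V[\tilde d\times\tilde g]$, and $j$ lifts to $V[\tilde b][\tilde d]\to N[\hat b][\hat d]$. Any condition of $\bb B$ can be put into $\hat b$, so $\bb R*j(\bb B)$ absorbs $\bb B\times\bb D\times\bb P(\gamma,\beta)$.

In $W'_\gamma$, let $\bb R'$ be the quotient of $\bb R*j(\bb B)$ by $w$. It is $\lambda^+$-c.c.\ and absorbs $\bb P(\gamma,\beta)^V$, so by \eqref{addabs} it absorbs $\add(\lambda,\lambda^+)$. It adds the restricted embedding $j:V[w]\to N[j(w)]$, with $j(\kappa)=\theta>\lambda$. The target includes $N[\hat b]$, so it is closed under $\lambda$-sequences.
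\end{proof}

Apply Theorem \ref{localize} in $W'_\gamma$ with $K=\{\alpha^+:\alpha\text{ is close to }\gamma\}$ to obtain a poset $\bb L$. By \eqref{addabs}, $g^1$ yields an $\bb L$-generic $l_\gamma$ over $W'_\gamma$, and $W_{\gamma'}=W'_\gamma[l_\gamma]$. This completes the recursion. Let $W=W_{\bar\Omega}$. Since $\bar\Omega$ is inaccessible in $W$, $V_{\bar\Omega}^W$ is a model of ZFC. We show that it is the desired model.

\subsection{Verification}
Let $\beta\in C\cap\Gamma$. A subset of $\beta$ in $W$ lies in $W_\beta[G^\beta]$ by construction, and in $V[G_\beta]$ by (a). Since $G^\beta$ is generic over $V[G_\beta]$, it lies in $W_\beta$. Thus
\begin{equation}\label{power}
\p(\beta)^W=\p(\beta)^{W_\beta}\quad\text{for }\beta\in C\cap\Gamma.
\end{equation}

By (b) and the collapses, the uncountable cardinals of $W$ below $\bar\Omega$ are the limit points of $C$ and the $\gamma^+$ for $\gamma\in C$. Moreover $\alpha_0^+=\omega_1$, and $(\gamma')^+$ is the successor of $\gamma^+$.

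By \eqref{power}, the subsets of $\gamma^+$ in $W$ lie in $W_{\gamma'}$, where there are $(\gamma')^+$ of them. The subsets of $\gamma$ lie in $W'_\gamma$, because $\bb L$ is $\gamma^+$-closed, and there are $\gamma^+$ of them. So GCH holds below $\bar\Omega$. In Case 1, every successor cardinal is $\gamma^+$ for some $\gamma\in\Gamma$. The $\square_\gamma$-sequence of $V$ then gives $\square_{|\gamma|}$ in $W$, by Lemma \ref{square}(4).

Now suppose $\alpha$ is close to $\gamma$, and put $\kappa=\alpha^+$, $\lambda=\gamma^+$, and $\beta=\gamma'$. In $W_\beta$ there is a stationary $X\subseteq\p_\kappa(\lambda)$ such that $\bb Q=\p(X)/\ns_{\kappa,\lambda}$ is $\beta^+$-c.c. By \eqref{power}, $X$ is stationary in $W$, and $W$ computes the same algebra $\bb Q$. An antichain of size $\beta^+$ in $W$ would be coded by a subset of $\beta^+$. By \eqref{power} applied to $\beta'$, it would lie in $W_{\beta'}\subseteq W_\beta[g_\beta]$.

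Write $W_\beta=V[b]$, with $b$ generic for a $\beta^+$-c.c.\ poset $\bb B$. Below some condition in $b$, $\bb B*\dot{\bb Q}$ is $\beta^+$-c.c.\ in $V$. By Easton's lemma it remains so in $V[g_\beta]$, since $\bb P(\beta,\beta')$ is $\beta^+$-closed. Hence $\bb Q$ is $\beta^+$-c.c.\ in $V[g_\beta][b]$, and there is no such antichain. So $\ns_{\kappa,\lambda}$ is locally saturated in $W$.

In Case 1, each successor cardinal $\kappa$ is $\alpha^+$ for some $\alpha\in C$, and $\kappa^{+n}=\gamma^+$, where $\gamma$ is the $n$-th point of $C$ after $\alpha$. This proves Theorem \ref{one}.

In Case 2, the limit cardinals between $\omega$ and $\bar\Omega$ are singular. So each successor $\kappa$ of a regular cardinal is $\alpha^+$ for some $\alpha\in C\cap\Gamma$, and each regular $\lambda\geq\kappa$ is $\gamma^+$ for some $\gamma\geq\alpha$ in $C$. This proves Theorem \ref{two}. \qed

\medskip
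We have not been able to prove the common strengthening of the two theorems.

\begin{question}
Is it consistent that $\ns_{\kappa,\lambda}$ is locally saturated for all successor cardinals $\kappa$ and all regular $\lambda\geq\kappa$?
\end{question}

To handle the successor of a singular cardinal $\delta$, we change the cofinality of a cardinal that is regular in $V$. If $j:V\to N$ has critical point $\kappa<\delta<j(\kappa)$ and $j[\delta]\in N$, then $\sup j[\delta]<j(\delta)$. Such a $j$ cannot be extended to any model in which $\cf(\delta)<\kappa$. This is why Theorem \ref{one} stops below $\kappa^{+\omega}$. By Theorem \ref{localize}, what is missing for a given pair is a $(\kappa,\lambda)$-forcing that absorbs $\add(\lambda,\lambda^+)$, obtained in some other way.

\begin{thebibliography}{99}
\bibitem{C} J. Cummings, \emph{A model in which GCH holds at successors but fails at limits}, Trans. Amer. Math. Soc. 329 (1992), 1--39.
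\bibitem{EK} R. Engelking and M. Kar\l owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. 57 (1965), 275--285.
\bibitem{E16} M. Eskew, \emph{Dense ideals and cardinal arithmetic}, J. Symb. Log. 81 (2016), 789--813.
\bibitem{E} M. Eskew, \emph{Local saturation and square everywhere}, J. Math. Log. 20 (2020); arXiv:1901.02821.
\bibitem{EH} M. Eskew and Y. Hayut, \emph{Dense ideals}, arXiv:2410.14359.
\bibitem{F} M. Foreman, \emph{More saturated ideals}, Cabal Seminar 79--81, Lecture Notes in Math. 1019, Springer, 1983, 1--27.
\bibitem{FK} M. Foreman and P. Komj\'ath, \emph{The club guessing ideal: commentary on a theorem of Gitik and Shelah}, J. Math. Log. 5 (2005), 99--147.
\bibitem{FM} M. Foreman and M. Magidor, \emph{Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$}, Acta Math. 186 (2001), 271--300.
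\bibitem{Fr} S.-D. Friedman, \emph{Large cardinals and $L$-like universes}, Set theory: recent trends and applications, Quaderni di Matematica 17 (2006), 93--110.
\bibitem{G85} M. Gitik, \emph{Nonsplitting subset of $P_\kappa(\kappa^+)$}, J. Symb. Log. 50 (1985), 881--894.
\bibitem{G10} M. Gitik, \emph{Prikry-type forcings}, Handbook of Set Theory, Springer, 2010, 1351--1447.
\bibitem{GS} M. Gitik and S. Shelah, \emph{Less saturated ideals}, Proc. Amer. Math. Soc. 125 (1997), 1523--1530.
\bibitem{IY} T. Ishiu and Y. Yoshinobu, \emph{Directive trees and games on posets}, Proc. Amer. Math. Soc. 130 (2002), 1477--1485.
\bibitem{JMMP} T. Jech, M. Magidor, W. Mitchell, and K. Prikry, \emph{Precipitous ideals}, J. Symb. Log. 45 (1980), 1--8.
\bibitem{MS} Y. Matsubara and S. Shelah, \emph{Nowhere precipitousness of the non-stationary ideal over $P_\kappa\lambda$}, J. Math. Log. 2 (2002), 81--89.
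\bibitem{MU} Y. Matsubara and T. Usuba, \emph{On skinny stationary subsets of $P_\kappa\lambda$}, J. Symb. Log. 78 (2013), 667--680.
\bibitem{MoS} R. Mohammadpour and G. Sargsyan, \emph{Dense ideals in forcing extensions of Nairian models}, arXiv:2611.28226.
\bibitem{Sh} M. Shioya, \emph{The Easton collapse and a saturated filter}, RIMS K\^oky\^uroku 1754 (2011), 108--114.
\bibitem{U} T. Usuba, \emph{Local saturation of the non-stationary ideal over $P_\kappa\lambda$}, Ann. Pure Appl. Logic 149 (2007), 100--123.
\end{thebibliography}

\end{document}
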